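\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\sect[1]{\medskip\emph{#1.}---}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Non-dissipative transport and pseudo-gauge invariants of rotating fluids to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in vorticity and acceleration, which part of the equilibrium currents of a relativistic fluid survives pseudo-gauge transformations. Apart from terms of chiral vortical type, which we also classify, every fluid obeying the second law is equivalent in equilibrium to exactly one ideal spin fluid whose pressure depends only on temperature, chemical potential and acceleration. We give this pressure in closed form. For fluids invariant under parity and time reversal we find the necessary and sufficient thermodynamic relations among the currents in an arbitrary pseudo-gauge. Such invariants and relations were previously known through fourth order. We also prove that the conformal spin equation of state is unambiguous, and obtain the equation of state of massive free particles of any spin to all orders.
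\end{abstract}

\maketitle

\sect{Introduction}
A relativistic fluid can stay in global equilibrium while it rotates and accelerates. Its currents then contain terms of every order in gradients, none of which produces entropy. Conventional hydrodynamics treats these terms as non-dissipative transport. Spin hydrodynamics \cite{FFJS,Hattori,GGY}, motivated by hyperon polarization in heavy-ion collisions \cite{STAR}, attributes them to a spin density. The comparison is complicated by pseudo-gauge transformations, which change the local currents but not the conserved charges \cite{SW}.

Li, Stephanov and Yee showed that the two descriptions agree at second order for flows dominated by vorticity \cite{LSY} (see also Ref.~\cite{FP}). To do so they extended pseudo-gauge transformations to the charge and entropy currents. Later studies found that microscopic currents violate the local thermodynamic relations of spin hydrodynamics in common pseudo-gauges \cite{BS,DWSR}, constructed a local pressure for rotating fermions \cite{AG}, and related the leading conformal spin density to second-order transport coefficients \cite{GKY}.

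The most complete analysis so far is that of Armas and Jain \cite{AJ}. They found one pseudo-gauge invariant at second order in the spin potential and one at fourth order. At these orders they derived relations that the currents must obey if thermodynamics is to hold in some pseudo-gauge. They also checked to tenth order that the conformal equation of state is unambiguous, and they posed the problem of finding a closed-form, non-perturbative version of their results.

In this work we solve that problem and extend the equivalence of Ref.~\cite{LSY} to all orders. We consider flat $3+1$ dimensional spacetime, one conserved charge and no external fields. Let $a^\mu$ and $\omega^\mu$ be the acceleration and the vorticity. We establish three results.

(i) Every spin equation of state $p(T,\mu,a^2,\omega^2,a\cdot\omega)$ is pseudo-gauge equivalent to exactly one of the form $P(T,\mu,a^2)$. Thus there is exactly one invariant function of $(T,\mu)$ at each even order. The map $p\mapsto P$ is explicit, and for analytic $p$ both the map and the transformation converge.

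(ii) Up to pseudo-gauge transformations and terms that vanish in equilibrium, conventional fluids obeying the second law are classified by $P$ and one further function $h$, which enters only at odd orders. A fluid is equivalent to an ideal spin fluid if and only if $h=0$. Every class contains a fluid with exactly conserved entropy.

(iii) Assume parity and time-reversal invariance. Conserved equilibrium currents then come from an ideal spin fluid if and only if they obey the three relations in Eq.~(\ref{relations}).

Several of our tools are known. Constraints from equilibrium go back to Refs.~\cite{Banerjee,Jensen,Bhattacharyya}, and were worked out at second order in Refs.~\cite{KS,YGL}. We use the off-shell second law and the variational construction of adiabatic fluids of Ref.~\cite{HLR}, and generate currents from a free energy current as in divergence-type theories \cite{GL}. The new step is the classification of equilibrium currents modulo identically conserved ones at arbitrary order.

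\sect{Equilibrium currents modulo curls}
We use signature $(-+++)$ and set $\beta^\mu=u^\mu/T$, $\alpha=\mu/T$, $F_{\mu\nu}=\partial_{[\mu}\beta_{\nu]}$ and $\theta_{\mu\nu}=\partial_{(\mu}\beta_{\nu)}$. In equilibrium $\theta_{\mu\nu}=0$, while $F_{\mu\nu}$ and $\alpha$ are constant. An equilibrium tensor is a Lorentz-covariant power series in $F$, with coefficients smooth in $(T,\alpha)$ on a product of intervals. Its order is its degree in $F$. We work order by order unless stated otherwise.

Let $G^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$. In matrix notation, define
\begin{gather}
A=F\beta=-\frac{a}{T^2},\qquad W=G\beta=\frac{\omega}{T^2},\qquad C=F^2\beta,\\
b=\frac1{T^2},\qquad \sigma=A^2,\qquad
q=-\tfrac12F_{\mu\nu}F^{\mu\nu}=\frac{a^2-\omega^2}{T^2},\qquad
e=-\tfrac14F_{\mu\nu}G^{\mu\nu}=-\frac{a\cdot\omega}{T^2}.
\end{gather}
The identities $F^2-G^2=q$ and $FG=GF=e$ give
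\be
F^3\beta=qA+eW,\qquad W^2=\sigma-qb,\qquad A\cdot W=eb .
\ee
Both $A$ and $W$ are orthogonal to $\beta$ and $C$, and the rest-frame spatial part of $C$ is $\pm T\,A\times W$.

In the rest frame $F$ amounts to the two spatial vectors $A$ and $W$. Rotational invariance therefore implies that scalars are series in $\sigma,q,e$ with coefficients depending on $(b,\alpha)$. With scalar coefficients, vectors of even order are spanned by $\beta$ and $C$, and those of odd order by $A$ and $W$. Two-forms of even order are spanned by $\beta\wedge C$ and $A\wedge W$, where $(X\wedge Y)^{\mu\nu}=X^\mu Y^\nu-Y^\mu X^\nu$.

All derivatives follow from $X\cdot\partial\beta=-FX$. In particular, the vector fields $\beta,A,W,C$ commute. Denote partial derivatives of a scalar $f(b,\alpha,\sigma,q,e)$ by subscripts, and define
\be
D=\partial_b+q\,\partial_\sigma,\qquad Lf=D(\sigma f).
\ee
Then
\begin{gather}
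\partial^\mu f=-2(Df)A^\mu-2ef_\sigma W^\mu,\qquad \partial\cdot(f\beta)=\partial\cdot(fC)=0,\label{grad}\\
\partial\cdot(fA)=-2Lf-2e^2bf_\sigma,\qquad
\partial\cdot(fW)=-2e\,(2+b\partial_b+\sigma\partial_\sigma)f.\label{div}
\end{gather}
Both $D$ and $2+b\partial_b+\sigma\partial_\sigma$ are onto: one integrates in $b$, starting from the highest power of $\sigma$. The operator $L$ is one-to-one, as the lowest power of $\sigma$ shows.

For an antisymmetric equilibrium tensor $U$, let $(\curl U)^\mu=\partial_\lambda U^{\mu\lambda}$. If $X$ and $Y$ are among $\beta,A,W,C$, then
\be
\curl(\phi\,X\wedge Y)=X\,\partial\cdot(\phi Y)-Y\,\partial\cdot(\phi X),\qquad
\curl(\phi F)=-2(D\phi)C-2e^2\phi_\sigma\beta .\label{curls}
\ee
We claim that \emph{every conserved equilibrium current is, up to a curl,}
\be
P(b,\alpha,\sigma)\,\beta^\mu+T^4h(q,e,\alpha)\,W^\mu,\label{normal}
\ee
\emph{with unique $P$ and $h$.}

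Consider first a current $f\beta+f'C$ of even order. Write $f\simeq0$ if $f\beta$ is a curl. The curls of $\phi\,\beta\wedge W$ show that every multiple of $e$ is $\simeq0$. The curls of $\phi\,\beta\wedge A$ then show that $L\phi\simeq0$, and those of $\phi F$ show that $f'C$ is always a curl. Let $\partial_\sigma^{-1}=\int_0^\sigma d\sigma$. Choosing $\sigma\phi=\partial_\sigma^{-1}f$ gives $qf\simeq-\partial_b\partial_\sigma^{-1}f$. Hence
\be
f\simeq\cA f\equiv\sum_{j\ge0}\left(-\partial_b\partial_\sigma^{-1}\right)^jf^{(j)},
\qquad\text{where}\quad f|_{e=0}=\sum_{j\geq0}q^jf^{(j)}(b,\alpha,\sigma).\label{A}
\ee
This gives the first term of Eq.~(\ref{normal}), with $P=\cA f$.

To prove uniqueness, take the rigidly rotating state $\beta=\beta_0\partial_t+\Omega\zeta$ with $\zeta=x\partial_y-y\partial_x$. With $B=\beta_0^2$ it has $b=B-\Omega^2r^2$, $\sigma=\Omega^2(B-b)$, $q=-\Omega^2$ and $e=0$. Since $C^0=0$, the charge per unit length is
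\be
Z[f]=\beta_0\int d^2x\,f=\frac{\pi\beta_0}{\Omega^2}\int^B\!db\;f\big|_{\sigma=\Omega^2(B-b),\ q=-\Omega^2,\ e=0}.\label{Z}
\ee
If $f$ has order $2m$, then $\cA f=I(b,\alpha)\sigma^m$. Differentiating term by term gives
\be
\partial_B^{\,m+1}\,\frac{Z[f]}{\pi\beta_0}=m!\,\Omega^{2m-2}\,I(B,\alpha),\label{ZI}
\ee
for any fixed lower limit of integration.

Now suppose the current is $\curl U$. Multiply $U$ by a smooth function of $b$ that equals one near $B$ and vanishes below some smaller value. This does not change $I(B,\alpha)$, because $I$ is obtained from $f$ by differentiation in $b$. The new $U$ is independent of $z$ and supported in a cylinder, so $Z=0$ and therefore $I=0$. We refer to this as the cutoff argument.

Next consider a conserved current $fA+f'W$ of odd order. At $e=0$ conservation reads $Lf=0$, so $f$ is a multiple of $e$. By Eqs.~(\ref{div}) and (\ref{curls}), a curl of $\phi\,A\wedge W$ removes it. Conservation then gives $f'=h(v,q,e,\alpha)/b^2$ with $v=\sigma/b$.

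The curl of $\phi\,\beta\wedge C$ vanishes. The only remaining freedom is therefore $\phi\,A\wedge W$ with $\phi=k(v,q,e,\alpha)/b^2$, which shifts $h$ by
\be
2\,\partial_v\left[(e^2+qv-v^2)\,k\right].
\ee
The degree of this polynomial in $v$ exceeds that of $k$ by one. It can thus remove all dependence of $h$ on $v$, and nothing else. This completes the proof of Eq.~(\ref{normal}).

\sect{Spin hydrodynamics}
It is convenient to combine the energy-momentum tensor $\Theta^{\mu\nu}$ and the spin current $S^{\mu\nu\rho}$ into the current associated with an arbitrary Killing vector $\xi$,
\be
\cT^\mu[\xi]=\Theta^{\mu\nu}\xi_\nu+\tfrac12S^{\mu\nu\rho}\partial_\nu\xi_\rho .
\ee
As in Ref.~\cite{AJ}, we allow the most general pseudo-gauge transformation. It adds to $\cT[\xi]$ the curl of a two-form linear in $\xi$ and $\partial\xi$, and it adds independent curls to the charge current $j^\mu$ and the entropy current $s^\mu$. The part linear in $\xi$ can be used to remove $S^{\mu\nu\rho}$, leaving the Belinfante tensor
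\be
T^{\mu\nu}=\Theta^{(\mu\nu)}-\tfrac12\partial_\lambda\left(S^{\mu\lambda\nu}+S^{\nu\lambda\mu}\right).\label{Bel}
\ee
The part linear in $\partial\xi$ shifts $T^{\mu\nu}$ by an improvement $\partial_\rho\partial_\lambda M^{\mu\rho\nu\lambda}$. Here $M$ is antisymmetric in each index pair and symmetric under exchange of the pairs.

Any conserved equilibrium current $N^\mu(\beta,F,\alpha)$ generates a set of conserved currents. Vary the state by $\delta\beta=\xi$, $\delta F=\partial\xi$ and a constant $\delta\alpha$, and define
\be
\delta N^\mu=\cT^\mu[\xi]+j^\mu\delta\alpha,\qquad s^\mu=N^\mu-\cT^\mu[\beta]-\alpha j^\mu .\label{gen}
\ee
For $N^\mu=p\beta^\mu$ this is the ideal spin fluid with pressure $p$ \cite{GGY,AJ}. It has $S^{\mu\nu\rho}\propto u^\mu$, $j^\mu=(\partial p/\partial\mu)u^\mu$ and $s^\mu=(\partial p/\partial T)u^\mu$, with derivatives taken at fixed $a$ and $\omega$.

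If $N$ changes by $\curl U$, then $\delta N$ changes by $\curl\delta U$, which is a pseudo-gauge transformation. Conversely, a pseudo-gauge transformation changes $N=s+\cT[\beta]+\alpha j$ by a curl. It follows from Eq.~(\ref{normal}) that \emph{two pressures describe equivalent fluids if and only if they have the same $P=\cA p$.}

The map $\cA$ is also simple in physical variables. Terms containing $a\cdot\omega$ drop out. Let $f=f(T,\alpha)$, and let $\hat d=T\partial_T$ at fixed $\alpha$. Since $DW^2=0$, the relation $L(b^{1-2k-2l}f\sigma^kW^{2l-2})\simeq0$ reads
\be
f\,a^{2k}\omega^{2l}\simeq-\frac{a^{2k+2}\omega^{2l-2}}{k+1}\left(\tfrac12\hat d+k+2l-2\right)f .
\ee
Iterating it gives
\be
\cA\left[f\,a^{2k}\omega^{2l}\right]=\frac{(-1)^l\,k!}{(k+l)!}\;a^{2k+2l}\prod_{i=1}^{l}\left(\tfrac12\hat d+k+l+i-2\right)f .\label{mono}
\ee
For example, a spin susceptibility $\chi$ as in Ref.~\cite{LSY}, with $p=p_0+\chi\omega^2/2$, gives $P=p_0-a^2\hat d\chi/4$. The cases $k+l\le2$ give $P=p_0+\mathcal I_2a^2/2+\mathcal I_4a^4/8+\dots$, where $\mathcal I_2$ and $\mathcal I_4$ are the invariants in Eq.~(24) of Ref.~\cite{AJ}.

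A conformal spin fluid has $p=T^4\Phi(\alpha,\omega^2/T^2)$ \cite{GGY,AJ}. For the term $\omega^{2l}$ we have $\hat d=4-2l$, so the product in Eq.~(\ref{mono}) equals $l!$. Thus
\be
\cA\left[T^4\Phi(\alpha,\omega^2/T^2)\right]=T^4\Phi(\alpha,-a^2/T^2).\label{conf}
\ee
Since $\cA$ preserves dimensions, every scale-invariant equation of state is equivalent to exactly one of the conformal form. This proves the all-order uniqueness anticipated in Ref.~\cite{AJ}.

The equivalence also holds beyond formal series. Suppose $p$ is analytic in $(b,\alpha,\sigma,q,e)$ near a point with $F=0$. Let $f(b,\sigma,q)=p|_{e=0}$, with $\alpha$ suppressed. Expanding in the first argument of $f$ shows that Eq.~(\ref{A}) sums to
\be
P(b,\sigma)=\partial_\sigma\int_0^\sigma d\sigma'\oint\frac{dq}{2\pi iq}\;f\!\left(b-\frac{\sigma-\sigma'}{q},\,\sigma',\,q\right),\label{contour}
\ee
where the contour is a fixed small circle. This is analytic for sufficiently small $|\sigma|$.

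The transformation converges as well. Near the circle, $L\phi=f-P$ has the analytic solution
\be
\sigma\phi=\frac1q\int_0^\sigma d\sigma'\,(f-P)\!\left(b-\frac{\sigma-\sigma'}{q},\,\sigma',\,q\right).
\ee
Its Taylor coefficients in $\sigma$ obey $(k+1)q\,\phi^{[k]}=(f-P)^{[k]}-\partial_b\phi^{[k-1]}$. The formal solution obeys the same recursion and has no negative powers of $q$, so each $\phi^{[k]}$ is regular at $q=0$. By the maximum principle, the series in $\sigma$ converges throughout the disc bounded by the circle. What remains of $p-P$ is an analytic multiple of $e$. It is removed using Eq.~(\ref{div}), by integrating along rays of constant $\sigma/b$. This proves (i).

\sect{Equivalence with conventional hydrodynamics}
Now take a conventional fluid, with symmetric $T^{\mu\nu}$ and with $j^\mu$, $s^\mu$ given by arbitrary gradient expansions in $\beta$ and $\alpha$. We adopt the off-shell form of the second law \cite{HLR},
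\be
\Delta\equiv\partial\cdot s+\beta_\nu\partial_\mu T^{\mu\nu}+\alpha\,\partial\cdot j\ \geq0,
\ee
with $\Delta=0$ in equilibrium. This presupposes a frame in which equilibrium is described by a Killing vector $\beta$. The Landau frame is reached from it by a field redefinition. We use only the consequence that $\Delta$ and its first variation vanish in equilibrium, at each order.

In terms of $N^\mu=s^\mu+T^{\mu\nu}\beta_\nu+\alpha j^\mu$,
\be
\Delta=\partial\cdot N-T^{\mu\nu}\theta_{\mu\nu}-j\cdot\partial\alpha .
\ee
So $N$ is conserved in equilibrium, and arbitrary variations about equilibrium satisfy
\be
\partial\cdot\delta N=T^{\mu\nu}\partial_\mu\delta\beta_\nu+j\cdot\partial\,\delta\alpha .
\ee
Integrating this for compactly supported variations shows that $T^{\mu\nu}$ and $j^\mu$ are conserved in equilibrium. Consequently
\be
V^\mu=\delta N^\mu-T^{\mu\nu}\delta\beta_\nu-j^\mu\delta\alpha
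\ee
has zero divergence for all variations $\delta\varphi=(\delta\beta,\delta\alpha)$.

Such a current is the curl of a covariant expression linear in $\delta\varphi$ \cite{Wald}. Indeed, let its highest term be $V^{\mu\lambda_1\dots\lambda_k}\partial_{\lambda_1}\cdots\partial_{\lambda_k}\delta\varphi$. Conservation forces the totally symmetric part of the coefficient to vanish. Subtracting the curl of
\be
\frac{k}{k+1}\left(V^{\mu\lambda\lambda_2\dots\lambda_k}-V^{\lambda\mu\lambda_2\dots\lambda_k}\right)\partial_{\lambda_2}\cdots\partial_{\lambda_k}\delta\varphi
\ee
then lowers $k$, and for $k=0$ the current vanishes.

Now restrict to $\delta\beta=\xi$ and constant $\delta\alpha$. We find that $T^{\mu\nu}\xi_\nu$ and $j^\mu$ differ by curls from the currents that $N$ generates through Eq.~(\ref{gen}). The same then holds for $s^\mu$. The equilibrium currents are therefore determined, up to a pseudo-gauge transformation, by the pair $(P,h)$ that Eq.~(\ref{normal}) assigns to $N$. Different pairs are inequivalent.

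Every pair is realized by a fluid with no dissipation at all. Take $N$ from Eq.~(\ref{normal}). Keep $N$, $\Theta$, $S$ and $j$ as the same algebraic functions of $(\beta,F,\alpha)$ away from equilibrium, and define $T^{\mu\nu}$ by Eq.~(\ref{Bel}). Conservation of $N$ in equilibrium is the algebraic identity $\Theta^{\mu\nu}F_{\mu\nu}=0$. Using $\partial_\mu F_{\nu\rho}=\partial_\nu\theta_{\mu\rho}-\partial_\rho\theta_{\mu\nu}$, the chain rule gives
\be
\partial\cdot N=\Theta^{\mu\nu}\theta_{\mu\nu}+S^{\mu\nu\rho}\partial_\nu\theta_{\mu\rho}+j\cdot\partial\alpha .
\ee
Hence $\Delta=0$ identically for the entropy current
\be
s^\mu=N^\mu-S^{\nu\mu\rho}\theta_{\nu\rho}-T^{\mu\nu}\beta_\nu-\alpha j^\mu .
\ee
For $h=0$ this is the Belinfante form of ideal spin hydrodynamics with the spin potential locked to the thermal vorticity.

Improvements and curls extend away from equilibrium in the same way, and they change neither $\Delta$ nor the equations of motion. After such a transformation, the original fluid differs from this non-dissipative one only by terms that vanish in equilibrium. This proves (ii).

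The lowest term of $h$ has the form of the chiral vortical effect \cite{SS}. Invariance under combined parity and time reversal, $F\to-F$, excludes all odd orders and sets $h=0$. The equilibrium currents can then always be brought to the form
\be
T^{\mu\nu}=Pg^{\mu\nu}-2P_\sigma A^\mu A^\nu-2\left[P_b+\partial\cdot(P_\sigma A)\right]\beta^\mu\beta^\nu,\qquad
j^\mu=P_\alpha\beta^\mu,\qquad s^\mu\propto\beta^\mu .\label{Tnormal}
\ee

\sect{Complete thermodynamic relations}
A microscopic calculation provides conserved equilibrium currents in some pseudo-gauge. We now determine when they are equivalent to an ideal spin fluid, assuming invariance under parity and under time reversal. Only even orders occur, and true scalars are even in $e$.

Let $\doteq$ denote equality of rest-frame spatial components. Three-vector algebra gives
\be
WW\doteq bF^2-AA+W^2g,\qquad CC\doteq qAA-\sigma F^2+e(AW+WA)-e^2b\,g .\label{ids}
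\ee
The general currents can therefore be written uniquely as $j=n_j\beta+c_jC$, $s=n_s\beta+c_sC$ and
\be
T^{\mu\nu}=\left[t_1g+t_2F^2+t_3\beta\beta+t_4(\beta C+C\beta)+t_5AA+e\tau(AW+WA)\right]^{\mu\nu}.
\ee
The $W$ and $A$ components of $\partial_\mu T^{\mu\nu}=0$ fix $t_4$ and $t_3$ algebraically, so a conserved tensor is specified by $(t_1,t_2,t_5,\tau)$. At $e=0$, Eqs.~(\ref{grad}) and (\ref{div}) give
\be
t_4=-\partial_\sigma t_1-Dt_2-\tfrac12t_5-L\tau,\qquad
t_3=-2Dt_1-2qDt_2-2qt_4-2Lt_5-qt_5 .\label{cons}
\ee
Define
\be
\cR=q\,(t_2+2\partial_qt_1)+\tfrac32\sigma\,(t_5+2\partial_\sigma t_1)-q\sigma\tau,\qquad P=\cA t_1 .
\ee
We claim that \emph{the currents are equivalent to an ideal spin fluid if and only if}
\be
\cA\cR=0,\qquad \cA n_j=T\left(\frac{\partial P}{\partial\mu}\right)_{T,a^2},\qquad
\cA n_s=T\left(\frac{\partial P}{\partial T}\right)_{\mu,a^2},\label{relations}
\ee
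\emph{and that $P$ is then its equation of state.}

We begin with necessity. If $S^{\mu\nu\rho}=\beta^\mu\varrho^{\nu\rho}$, Eq.~(\ref{Bel}) gives $T^{\mu\nu}\doteq\Theta^{(\mu\nu)}+\frac12(F\varrho+\varrho F)^{\mu\nu}$. For the ideal spin fluid, $\Theta\doteq pg$ and $\varrho=2p_\sigma A\wedge\beta-2p_qF-p_eG$. Its Belinfante tensor is thus
\be
T[p]\doteq(p-ep_e)\,g-2p_qF^2-2p_\sigma AA .\label{Tp}
\ee
It has $\cA\cR=0$ and $\cA t_1=\cA p$. The other two relations hold because $\cA$ commutes with $T\partial_\mu=\partial_\alpha$ and with $T\partial_T=-(2b\partial_b+4\sigma\partial_\sigma+2q\partial_q+2e\partial_e+\alpha\partial_\alpha)$, the latter taken at fixed $\mu$, $a$ and $\omega$.

We already know that $\cA n_j$ and $\cA n_s$ are pseudo-gauge invariant. It remains to show this for $\cA t_1$ and $\cA\cR$. In the rotating state $T^{zz}=t_1$, and the angular momentum density is $T^{0\nu}\zeta_\nu=\beta_0\sigma(t_3+qt_4)/\Omega^3$. Modulo the image of $L$ we may replace $\sigma Df$ by $-qf$ and $\sigma Lf$ by $-q\sigma f$. At order $2m$, Eq.~(\ref{cons}) then gives
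\be
\sigma(t_3+qt_4)\simeq q\left[2t_1+\sigma\partial_\sigma t_1+qt_2+\tfrac32\sigma t_5-q\sigma\tau\right]
=q\left[\cR-2(m-1)t_1\right].
\ee
For coefficients that vanish at small $b$, we therefore have
\be
\beta_0\int d^2x\,T^{zz}=Z[t_1],\qquad
\int d^2x\,T^{0\nu}\zeta_\nu=\partial_\Omega Z[t_1]-\frac{Z[\cR]}{\Omega}.\label{Maxwell}
\ee
Both integrals vanish for an improvement whose $M$ has been cut off at small $b$. The cutoff argument then shows that $\cA t_1=\cA\cR=0$ for every improvement, which proves necessity. Equation~(\ref{Maxwell}) also explains the first relation: the angular momentum must be the $\Omega$ derivative of the integrated axial pressure.

For sufficiency, the statements about $j$ and $s$ follow from Eq.~(\ref{A}). At order zero $T^{\mu\nu}=T[t_1]$ already. At order $2m\ge2$ we use two improvements.

The first is $\partial^\mu\partial^\nu\phi-g^{\mu\nu}\partial^2\phi$. With $\psi=D\phi$, which is arbitrary, Eq.~(\ref{grad}) gives at $e=0$
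\be
(t_1,t_2,t_5,\tau)=(-4L\psi,\ 2\psi,\ 4D\psi,\ 4\psi_\sigma).\label{imp1}
\ee

The second is $\partial_\lambda\partial_\rho(\kappa Y^{\mu\rho}Y^{\nu\lambda})$ with $Y=\beta\wedge A$. The derivative $\partial_\rho$ yields
\be
\beta^\mu\left[\partial\cdot(\kappa A)\,Y-\kappa\,C\wedge A-\kappa\,\beta\wedge F^3\beta\right]^{\nu\lambda}+\kappa A^\mu(\beta\wedge C)^{\nu\lambda}.
\ee
Applying $\partial_\lambda$ gives a tensor whose spatial part is $[\partial\cdot(\kappa A)-2q\kappa]AA+2\kappa\,CC-e\kappa(AW+WA)$. By Eq.~(\ref{ids}) it has $\tau=\kappa$ exactly, and at $e=0$
\be
(t_1,t_2,t_5,\tau)=(0,\ -2\sigma\kappa,\ -2L\kappa,\ \kappa).\label{imp2}
\ee

Subtract both improvements from the given tensor. Take $\phi$ independent of $e$, and choose $\kappa$ so that the remainder has $\tau=0$. Since $\partial_\sigma L\psi=L\psi_\sigma+D\psi$, the combination $t_5+2\partial_\sigma t_1$ of the remainder equals, at $e=0$,
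\be
t_5+2\partial_\sigma t_1+2L\tau+4D\psi ,
\ee
written in terms of the original coefficients. Choose $\psi$ so that this vanishes.

In terms of the coefficients of the remainder, set $p=t_1-\partial_\sigma^{-1}(\frac12t_5+\partial_\sigma t_1)$. Then $t_5=-2p_\sigma$ and $p-t_1=O(e^2)$. By Eq.~(\ref{Tp}), the remainder differs from $T[p]$ by a conserved tensor with spatial part $-2f_1F^2-ef_2\,g$, where $f_1=-\frac12t_2-p_q$ and $f_2=O(e)$. This is the Belinfante tensor of
\be
\cT^\mu[\xi]=\beta^\mu(f_1\,\delta q+f_2\,\delta e),\qquad
\delta q=-F^{\nu\rho}\partial_\nu\xi_\rho,\quad \delta e=-\tfrac12G^{\nu\rho}\partial_\nu\xi_\rho .
\ee
The quantities $\delta q$ and $\delta e$ are constant in spacetime. Each term is therefore a pseudo-gauge transformation if its coefficient is $\simeq0$. This is already true of $f_2$.

For $f_1$, the first relation in Eq.~(\ref{relations}) reads $0=\cA(qf_1)=-\partial_b\partial_\sigma^{-1}\cA f_1$. Hence $\cA f_1=c(\alpha)\sigma^{m-1}$. We are still free to add to $\psi$ the function $\psi_0=c'(\alpha)W^{2m-2}$, since $D\psi_0=0$. By Eqs.~(\ref{imp1}) and (\ref{imp2}), this changes $f_1$ at $e=0$ by $-3\psi_0-4L\partial_q\psi_0\simeq-3\psi_0$. Equation~(\ref{ZI}) gives $\cA W^{2m-2}=m\sigma^{m-1}$, so the choice $c'=c/(3m)$ makes $f_1\simeq0$. The tensor is thus equivalent to $T[p]$ with $\cA p=P$, and (iii) follows.

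To compare with Ref.~\cite{AJ}, whose notation we borrow, set $t_1=\mathcal F$, $t_2=T^2\mathcal X_{\omega\omega}$, $t_5=T^4(\mathcal X_{aa}-\mathcal X_{\omega\omega})$ and $\tau=T^6\mathcal X_{a\omega}/(a\cdot\omega)$. The second-order part of $\cA\cR$ is
\be
\frac{3a^2}{2}\left[\mathcal X_{aa}+2\frac{\partial\mathcal F}{\partial a^2}+\frac13(\hat d-1)\left(\mathcal X_{\omega\omega}-2\frac{\partial\mathcal F}{\partial\omega^2}\right)\right]_{F=0}.
\ee
Its vanishing is the first relation in their Eq.~(23a). The fourth-order part is $3a^4/4$ times the left side of the first relation in their Eq.~(23b). Equation~(\ref{relations}) shows that these relations are also sufficient for the stress tensor, and it supplies all the higher ones.

\sect{Free particles of any spin}
By Eq.~(\ref{ZI}), $P$ is determined by a single integral in the rigidly rotating state. Consider one free species with mass $M$, spin $J$ and $\mu<M$. Let $\eta=+1$ for bosons and $\eta=-1$ for fermions. Following Refs.~\cite{BBP,PBB}, we take imaginary rotation, $\Omega=i\vartheta$, and write the occupation operator as $\sum_{n\ge1}\eta^{n+1}e^{n(\alpha-\beta_0E+i\vartheta J_z)}$.

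The $n$th term of $T^{zz}(x)$ is an integral over momenta $\mathbf k$ of $e^{-n\beta_0E+i(R\mathbf k-\mathbf k)\cdot\mathbf x}$ times a smooth matrix element, where $R$ is the rotation by $n\vartheta$. The gradient expansion is its expansion in $\vartheta$ at fixed $\vartheta\mathbf x$. Each term decreases rapidly in $\vartheta\mathbf x$, so this expansion commutes with the integral over the plane. The sum over $n$ converges at each order. Equation~(\ref{ZI}) then applies with lower limit $b=\infty$.

The integral over the plane produces $(2\pi)^2\delta^2(\mathbf k_\perp)/[4\sin^2(n\vartheta/2)]$. At $\mathbf k_\perp=0$ the matrix element is the forward one, $k_z^2/E$, and the spin trace gives the rotation character. Hence
\be
Z[t_1]=\sum_{n\ge1}\eta^{n+1}e^{n\alpha}\,\frac{MK_1(n\beta_0M)}{\pi n}\,X(n\vartheta),\qquad
X(x)=\frac{\sin[(J+\frac12)x]}{4\sin^3(x/2)}=\sum_{m\ge0}c_mx^{2m-2}.
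\ee
This is the logarithm of the partition function per unit length. Its derivatives with respect to $\Omega$ and $\alpha$ are the angular momentum and the charge per unit length, so the first two relations in Eq.~(\ref{relations}) hold. Using Eq.~(\ref{ZI}) and $(-y^{-1}\partial_y)^{m+1}(K_1/y)=K_{m+2}/y^{m+2}$, we obtain
\be
P=\frac{M^4}{2\pi^2}\sum_{m\ge0}\frac{c_m}{m!}\sum_{n\ge1}\eta^{n+1}e^{n\alpha}\left(\frac{a^2y_n^3}{2M^2}\right)^{m}\frac{K_{m+2}(y_n)}{y_n^2},\qquad y_n=\frac{nM}{T}.\label{free}
\ee
Here the sum over $m$ is a formal power series in $a^2$.

For a Dirac field, $c_0=2$, $c_1=-1/12$ and $c_2=-7/960$, and antiparticles contribute with $\alpha\to-\alpha$. The terms $m\le1$ reproduce Eq.~(31) of Ref.~\cite{AJ}, which was the highest order obtained there for nonzero mass. For $M\to0$ we sum each species at negative chemical potential and continue analytically. The series then terminates:
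\be
P=\frac{7\pi^2T^4}{180}+\frac{T^2\mu^2}{6}+\frac{\mu^4}{12\pi^2}-\frac{a^2}{36}\left(T^2+\frac{3\mu^2}{\pi^2}\right)-\frac{7a^4}{320\pi^2}.
\ee
By Eq.~(\ref{conf}), the conformal pressure follows from $a^2\to-\omega^2$. It agrees with Eq.~(29) of Ref.~\cite{AJ}, which was found there by solving for the improvement terms explicitly.

\sect{Conclusion and discussion}
We have shown that the equivalence between spin hydrodynamics and non-dissipative conventional hydrodynamics holds to all orders, with acceleration included. Its only obstruction is the odd-order function $h$. The invariant content of the spin equation of state is one function $P(T,\mu,a^2)$, fixed by the axial pressure of a rotating cylinder. Any further dependence on the spin potential is a choice of pseudo-gauge.

In Eq.~(\ref{Tnormal}) no energy, charge or entropy flows in the rest frame. The equilibrium heat current along $a\times\omega$, identified at lowest order in Ref.~\cite{LSY} as a vorticity-driven thermal Hall effect, can therefore be removed at every order. Such terms become measurable when a coupling to gravity or to a gauge field selects particular local currents. Equation~(\ref{relations}) still applies to those currents in flat spacetime.

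Our classification does not constrain terms that vanish in equilibrium, and convergence was proved only for analytic equations of state at small enough spin potential. It would be useful to extend Eq.~(\ref{relations}) to fluids that violate parity, and to learn whether stability and causality favor particular representatives of a given $P$.

\end{document}
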